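# NEW ALGEBRAIC METHODS FOR LOOP INTEGRALS.

Claude

*Autonomous unpublished manuscript*

# THE MINIMAL IDENTITIES FOR ALL 2-LOOP GRAPHS

We construct the differential identities of the generalized integration-by-parts algorithm [hep-ph/9609429] for every two-loop graph, with arbitrary external momenta and generic masses. The operators have order at most five for any number of legs, and their Bernstein–Sato polynomials are found in closed form and proved minimal.

This work continues the "algebraic" scenario of [1], whose one-loop version was tested in [2]. The scenario raises the powers of the polynomials in a Feynman-parametric integrand until it is smooth enough for ordinary quadratures. At one loop there is a single quadratic polynomial $V$, with stationary point $-A$ and stationary value $\Delta$, and one iterates

$$\frac1\Delta\Big(1-\frac{(x+A)\,\partial_x}{2(\mu+1)}\Big)V^{\mu+1}=V^\mu .\tag{0.1}$$

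Identities of this kind exist for any set of polynomials [3], but the existence proofs do not exhibit them. The only two-loop case discussed in [1] is the sunset, and the authors of [2] doubted that the scenario could be carried beyond one loop.

Later work went around the difficulty. The two-loop calculations of [4] apply (0.1) and its variants to a subset of the parameters, which leaves denominators depending on the others (see the reviews [5]). Gröbner methods in the Weyl algebra [6] treat one set of polynomials at a time. For the Lee–Pomeransky polynomial, Bernstein operators were identified with dimension shifts in [7]. The explicit formula there, based on [8], needs an additional parameter for each irreducible scalar product. To our knowledge, neither the operators nor the Bernstein–Sato polynomials have been known for a general two-loop graph.

***Our aim*** is to find both. The $N$ lines of a two-loop graph form three chains. A line $j$ of chain $i$ has the denominator $(k_i+p_j)^2+m_j^2$, where $k_1+k_2+k_3=0$. (The factorized graphs, with one chain empty, are treated with the boundary terms below.) Put

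$$a_i=\sum_{j\in i}x_j,\qquad P_i=\sum_{j\in i}x_jp_j,\qquad J=\sum_jx_j(p_j^2+m_j^2),$$

$$U=a_1a_2+a_2a_3+a_3a_1,\qquad F=UJ-a_1(P_2-P_3)^2-a_2(P_3-P_1)^2-a_3(P_1-P_2)^2.\tag{0.2}$$

Let $X$ be the complex hyperplane $\sum x_j=1$ and $S\subset X$ the real simplex. A two-loop integral is a sum of terms

$$\int_Sdx\,Q(x)\,U^\alpha F^\beta\tag{0.3}$$

with polynomial $Q$. We keep $\alpha,\beta$ symbolic and write

$$s=\alpha+\beta+1,\qquad \langle k\rangle=s+k/2 .$$

For the scalar integral in $d$ dimensions, $\alpha=N-3d/2$, $\beta=d-N$ and $s=1-d/2$.

The answer depends on a few integers. Let $W_i$ be the complex span of the differences of the $p_j$ within chain $i$, and let $W=W_1+W_2+W_3$. Let $p$ be a sum of three $p_j$, one from each chain, and let $\mathcal P=W+\mathbb Cp$. Only scalar products enter $F$, so we divide $\mathcal P$ by the kernel of the scalar product and take all subspaces in the quotient. Then $E=\dim\mathcal P$ is the rank of the Gram matrix of the external momenta. If $p\notin W$, define $\nu\in\mathcal P$ by $\nu\cdot W=0$ and $\nu\cdot p=1$.

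For chain 1 put $K=W_2+W_3$ and

$$e=\dim K,\qquad c=\text{rank of the Gram matrix of }K,\qquad \rho=e-c,\qquad r=E-e-\rho .$$

For example, $\rho=1$ if $K$ is spanned by one light-like momentum. Define $b_1(s)$ by the following table:

| $p\in W$ | $b_1$ | $p\notin W$ | $b_1$ |
|---|---|---|---|
| $\rho=0,\ r=0$ | $\langle E\rangle$ | $\rho=0,\ r=1$ | $\langle e+1\rangle$ |
| $\rho=0,\ r>0$ | $\langle e+1\rangle\langle e+2\rangle\langle E\rangle$ | $\rho=0,\ r>1$ | $\langle e+1\rangle\langle e+2\rangle$ |
| $\rho>0,\ r=0$ | $\langle c+2\rangle\langle E\rangle$ | $\rho>0,\ \nu\in K$ | $\langle c+2\rangle$ |
| $\rho>0,\ r>0$ | $\langle c+2\rangle\langle e+1\rangle\langle e+2\rangle\langle E\rangle$ | $\rho>0,\ \nu\notin K$ | $\langle c+2\rangle\langle e+1\rangle\langle e+2\rangle$ |

Define $b_2,b_3$ by cyclic permutation, and let $b=\operatorname{lcm}(b_1,b_2,b_3)$.

The condition $\Delta\ne0$ in (0.1) has a two-loop counterpart, stated as (R1) and (R2) below. We call kinematics that satisfy it *regular*.

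**Theorem 1.** *Fix a two-loop graph with three non-empty chains, and any complex momenta and masses.*

*(a) The kinematics with squared masses $m_j^2+t$ are regular for all but finitely many $t$.*

*(b) For regular kinematics there are differential operators $\mathcal D_F,\mathcal D_U$ on $X$, with coefficients polynomial in $x,\alpha,\beta$, such that*

$$\mathcal D_F\,U^\alpha F^{\beta+1}=(\beta+1)\,b(s)\,U^\alpha F^\beta,\qquad \mathcal D_U\,U^{\alpha+1}F^\beta=(\alpha+1)\,b(s)\,U^\alpha F^\beta.\tag{0.4}$$

*Their order is at most $1+\max_i\deg b_i\le5$.*

*(c) Suppose also that $E\ge1$. If an operator of any order with such coefficients takes $U^\alpha F^{\beta+1}$ to $B(\alpha,\beta)U^\alpha F^\beta$, then $(\beta+1)b(s)$ divides the polynomial $B$. The same holds for $U^{\alpha+1}F^\beta$ and $(\alpha+1)b(s)$.*

Thus the two Bernstein–Sato ideals are principal, with the generators shown in (0.4). The next table lists standard graphs at generic momenta. The triples count the legs attached to the three chains.

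| Graph | $b(s)$ | Order at most |
|---|---|---|
| sunset; kite (1,1,0) | $s+\frac12$ | 2 |
| non-planar vertex (1,1,1) | $s+1$ | 2 |
| planar vertex (2,1,0) | $(s+1)^2(s+\frac32)$ | 4 |
| double boxes (2,2,0), (2,1,1) | $(s+\frac32)^2(s+2)$ | 4 |
| penta-triangle (3,1,0) | $(s+1)(s+\frac32)^2$ | 4 |
| the same with light-like legs | $(s+1)^2(s+\frac32)^2$ | 5 |
| pentabox (3,2,0) | $(s+\frac32)(s+2)^2(s+\frac52)$ | 4 |
| double pentagon (2,2,1) | $(s+2)^2(s+\frac52)$ | 4 |

The proof separates the thresholds from the ultraviolet singularities. The former are handled by one vector field, and the latter by universal operators written in suitable coordinates.

***The coordinates*** come from integrating over one subloop first, a familiar device at two loops (cf. [4], [9]). Put $\sigma=a_1+a_3$ and $h_1=a_1\sigma$, and define $h_2,h_3$ cyclically. On $X$,

$$h_1+h_2+h_3+U=1,\tag{0.5}$$

so the three charts $h_i\neq0$ cover the zeros of $U$. By symmetry it suffices to describe the first.

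**Lemma 1.** *The chart $\{h_1\ne0\}\subset\mathbb C^N$ has global, mass-independent coordinates consisting of $u$, $\tau$, $w\in\mathbb C^c$, $q,z\in\mathbb C^\rho$, $y\in\mathbb C^r$ and further "spectator" variables, in which*

$$U=\sigma u,\qquad F=\sigma\,(uv-g),\qquad g=w^2+\tau\,q\cdot z+\tau^2y^2.\tag{0.6}$$

*Here $v$ is a regular function on the chart. If $p\in W$, then $a_1$ is a spectator. Otherwise $a_1=\nu\cdot(z+y)$, which equals $\nu\cdot z$ if $\nu\in K$.*

*Proof.* The ratio $F/U$ is the stationary value in $k$ of $\sum x_j[(k_i+p_j)^2+m_j^2]$, so it does not depend on the routing of momenta. Choose a routing in which chains 2 and 3 each contain a reference line with $p_j=0$. Then $P_2\in W_2$, $P_3\in W_3$, and we may take $p$ so that $P_1\in a_1p+W_1$. Put

$$\tau=\frac{a_3}\sigma,\qquad u=a_2+\tau a_1,\qquad v=J-\frac{(P_1-P_3)^2}\sigma,\qquad \omega=P_2-(1-\tau)P_3-\tau P_1 .$$

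Completing the square in $k_1$ and then in $k_2$ gives $U=\sigma u$ and $F=\sigma(uv-\omega^2)$.

Trade $a_2,a_3$ for $u,\tau$, and rescale the non-reference parameters of chain 3 by $1-\tau=a_1/\sigma$. Then $P_2-(1-\tau)P_3$ is a linear map from the non-reference parameters of chains 2 and 3 onto $K$. Likewise $P_1\bmod K$ is a linear map from the parameters of chain 1 onto $\mathcal P/K$.

Take a Witt decomposition $\mathcal P=K_1\perp(K_0\oplus K_0')\perp K_2$. Here $K=K_1\oplus K_0$, the spaces $K_0,K_0'$ are null and dual to each other, and the four dimensions are $c,\rho,\rho,r$. Let $z,y$ be the components of $P_1$ in $K_0',K_2$, and let $w,-q/2$ be the components of $\omega$ in $K_1,K_0$. By the preceding paragraph they extend to a coordinate system. The other two components of $\omega$ are $-\tau z$ and $-\tau y$, so $\omega^2=g$.

If $p\in W$, then $W_1$ already maps onto $\mathcal P/K$, so $a_1$ is independent of $z,y$. Otherwise $a_1=\nu\cdot P_1$ with $\nu\in K^\perp=K_0\oplus K_2$. ∎

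***Regularity*** can now be defined. Use orthonormal bases for $w,y$ and dual bases for $q,z$. The following vector fields $\theta$ annihilate $u$ and $g$:

$$\partial_{\rm spectator},\qquad q_m\partial_{q_n}-z_n\partial_{z_m},\qquad y_m\partial_{y_n}-y_n\partial_{y_m},\qquad \tau\partial_\tau-q\cdot\partial_q-y\cdot\partial_y .\tag{0.7}$$

They preserve the set

$$Z=\{u=0,\ dg=0\}=\{u=w=\tau=q\cdot z=0\}\cup\{u=w=q=z=y=0\}.$$

We require the following wherever $\sum x_j\neq0$:

- **(R1)** $F$ and its first derivatives have no common zero with $U\ne0$.
- **(R2)** In each chart, $v$ and the functions $\theta v$ have no common zero on $Z$.

The first condition excludes complex solutions of the leading Landau equations. The second plays the same role at $U=0$.

*Proof of Theorem 1(a).* The fields (0.7) generate the group $GL_\rho\times SO_r\times\mathbb C^*$ together with translations of the spectators. This group has finitely many orbits on $Z$. Indeed, the part with $\tau\ne0$ is one orbit. At $\tau=0$, the $GL_\rho$-orbit of a pair with $q\cdot z=0$ is determined by which of $q,z$ vanish. The orbits of $y$ under rotations and scalings are the origin, the set $y^2\ne0$ and the components of the punctured null cone.

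The mass shift adds $t\sum x_j$ to $F/U$ and to $v$. Hence (R1) fails only if $-t$ is a critical value of $F/(U\sum x_j)$. Similarly, (R2) fails only if $-t$ is a critical value of $v/\sum x_j$ on one of the orbits. A regular function on a smooth complex algebraic variety has finitely many critical values. ∎

***The first-order identity*** is the direct analogue of (0.1). It uses a vector field tangent to $U=0$, in the spirit of the syzygy approach to integration by parts [10].

**Lemma 2.** *For regular kinematics there are a polynomial vector field $\xi$ and polynomials $\kappa,\kappa'$ on $X$ with*

$$\xi U=\kappa U,\qquad \xi F=\kappa'F+U .\tag{0.8}$$

*Consequently $T_{\alpha,\beta}=\xi-\alpha\kappa-(\beta+1)\kappa'$ satisfies*

$$T_{\alpha,\beta}\,U^\alpha F^{\beta+1}=(\beta+1)\,U^{\alpha+1}F^\beta.\tag{0.9}$$

*Proof.* Consider the polynomials $G$ on $X$ for which the equations $\xi U=\kappa U$, $\xi F=\kappa'F+UG$ have a polynomial solution. They form an ideal. It contains $F$ (take $\xi=0$, $\kappa'=-U$) and every derivative $\partial F$ along $X$ (take $\xi=U\partial$).

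A field $\theta$ from (0.7) satisfies

$$\theta U=\frac{\theta\sigma}\sigma\,U,\qquad \theta F=\frac{\theta\sigma}{\sigma}\,F+U\,\theta v .$$

Subtract a multiple of the Euler field $\sum x_j\partial_j$ to make $\theta$ tangent to $X$, and clear denominators. This shows that the ideal contains $h_1^M\theta v$ for large $M$. The same holds in the other two charts.

These polynomials have no common zero on $X$. For $U\neq0$ this is (R1), since $F$ is homogeneous. A point with $U=0$ lies in one of the charts and has $u=0$. There $F=dF=0$ gives $v\,du=dg$. As $g$ does not involve $u$, it follows that $v=0$ and $dg=0$. Then some $\theta v\ne0$ by (R2). By the Nullstellensatz the ideal contains 1. ∎

Equations (0.8) are linear in the unknown coefficients and do not contain $\alpha$ or $\beta$. Solving them is the only step of the construction that is not given by formulas.

***The universal operators*** are obtained by treating $v$ in (0.6) as an additional independent variable. Put

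$$\varphi=u^\alpha(uv-g)^\beta,\qquad \Phi=u^\alpha(uv-g)^{\beta+1}.$$

**Lemma 3.** *There is an operator $R$ of order at most $1+\deg b_1$ with $R\,\Phi=(\beta+1)\,b_1(s)\,\varphi$. Its coefficients are regular on the chart, polynomial in $s$ and independent of $v$.*

*Proof.* Say that an expression $\psi$ is *reached* if such an operator takes $\Phi$ to $(\beta+1)\psi\varphi$. Sums and multiples of reached expressions are reached. The operators $\partial_v,\partial_w,\partial_q,\partial_z,\partial_y$ reach all components of

$$u,\quad w,\quad \tau z,\quad \tau q,\quad \tau^2y .\tag{0.10}$$

We now use the classical Euler-field argument for quasi-homogeneous polynomials. If $L=\sum L^k\partial_k$ satisfies $Lu=fu$, $Lg=fg$ and $Lv=0$, then

$$\sum_k\partial_k\big(L^k\psi\varphi\big)=\big[L\psi+(\operatorname{div}L+(s-1)f)\,\psi\big]\varphi .\tag{0.11}$$

So if all $L^k\psi$ are reached, the bracket is reached with one more derivative. A common factor depending on $s$ is carried along unchanged.

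Let $L_0=u\partial_u+\frac12w\cdot\partial_w$. In the following table $f=1$, except in row 3, where $f=q_n$. The last column lists what is needed, besides (0.10), to generate all $L^k\psi$.

| Row | $L$ | $\psi$ | Bracket | Needs |
|---|---|---|---|---|
| 1 | $L_0+\frac12(q\cdot\partial_q+z\cdot\partial_z+y\cdot\partial_y)$ | $\tau^2$ | $\langle E\rangle\,\tau^2$ | nothing |
| 2 | $L_0+\frac12(\tau\partial_\tau+z\cdot\partial_z)$ | $\tau$ | $\langle e+2\rangle\,\tau$ | $\tau^2$ |
| 3 | $q_n(L_0+\tau\partial_\tau)-\tau y^2\partial_{z_n}$ | $1$ | $\langle c+2\rangle\,q_n$ | $\tau y^2$ |
| 4 | $L_0+\frac12(\tau\partial_\tau+q\cdot\partial_q)$ | $1$ | $\langle e+1\rangle$ | $\tau,\ q$ |
| 5 ($r=0$) | $L_0+q\cdot\partial_q$ | $1$ | $\langle E\rangle$ | $q$ |
| 6 ($\nu\in K$) | $L_0+\tau\partial_\tau-a_1^{-1}\tau y^2\,\nu\cdot\partial_q$ | $1$ | $\langle c+2\rangle$ | $\tau$ |

Row 3 is skipped whenever $\rho=0$.

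For $p\in W$, use rows 1, 2, 3, 4 in succession if $r>0$, and rows 3, 5 if $r=0$.

For $p\notin W$, the invertible function $a_1$ is a linear combination of $z$ and $y$. So (0.10) already gives $\tau^2$, and rows 2, 3, 4 suffice. Two subcases are shorter. If $\rho=0$ and $r=1$, then $y$ is invertible, so $\partial_\tau$ gives $\tau$ and row 4 suffices. If $\nu\in K$, then $a_1=\nu\cdot z$, so (0.10) gives $\tau$ and row 6 suffices.

In each case the product of the factors collected is $b_1$. ∎

The most common case, $p\in W$ and $\rho=0$, has a compact form. Put

$$\Box=\partial_u\partial_v-\tfrac14\partial_w^2,\qquad \vartheta=\tfrac12\tau\partial_\tau,\qquad b_*(\vartheta)=(\vartheta+\tfrac12)(\vartheta+1)(\vartheta+\tfrac r2).$$

Differentiation gives $\Box\Phi=(\beta+1)(\langle c\rangle-\vartheta)\varphi$ and $-\frac1{16}\partial_\tau^2\partial_y^2\Phi=(\beta+1)b_*(\vartheta)\varphi$. So one may take $R=\Box$ for $r=0$, and for $r>0$

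$$R=\frac{b_*(\langle c\rangle)-b_*(\vartheta)}{\langle c\rangle-\vartheta}\;\Box-\frac1{16}\,\partial_\tau^2\,\partial_y^2 ,\tag{0.12}$$

where the fraction is a quadratic polynomial in $\vartheta$. The shift by $c/2$ is of the Thom–Sebastiani type known for a single polynomial [11].

***The assembly*** of these pieces uses an auxiliary mass, as in [12]. Here it is removed again at once by means of (0.9).

*Proof of Theorem 1(b).* Replace $F$ by $F+tU$, where $t$ is a new variable. Then $v+t$ is an independent coordinate, and Lemma 3 applies. Concretely, $\partial_v$ becomes $\partial_t$, and every other derivative $\partial$ becomes $\partial-(\partial v)\partial_t$. Write

$$\sigma^{s-1}R\,\sigma^{-s}=\sum_kR_k(x,\partial_x)\,\partial_t^k .$$

This operator takes $U^\alpha(F+tU)^{\beta+1}$ to $(\beta+1)b_1U^\alpha(F+tU)^\beta$.

Set $t=0$. Each $R_k$ now acts on a multiple of the homogeneous function $U^{\alpha+k}F^{\beta+1-k}$, so Euler's theorem eliminates the derivatives transverse to $X$. On $X$, (0.9) gives

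$$\partial_t^k\,U^\alpha(F+tU)^{\beta+1}\big|_{t=0}=T_{\alpha+k-1,\beta-k+1}\cdots T_{\alpha,\beta}\;U^\alpha F^{\beta+1}.$$

We obtain an operator $\mathcal D_1$ on $X$ which takes $U^\alpha F^{\beta+1}$ to $(\beta+1)b_1U^\alpha F^\beta$. Its order does not exceed that of $R$, and its only denominators are powers of $h_1$. The other charts give $\mathcal D_2$ and $\mathcal D_3$.

Choose $M$ so that all $h_i^M\mathcal D_i$ are polynomial. Expanding the $3M$-th power of (0.5) gives $1=C_0U+\sum C_ih_i^M$ with polynomial $C_i$. The first identity (0.4) then holds with

$$\mathcal D_F=C_0\,b\;T_{\alpha,\beta}+\sum_{i=1}^3C_i\,h_i^M\,\frac b{b_i}\,\mathcal D_i .\tag{0.13}$$

Finally, let $\eta$ be a sum of three derivatives $\partial/\partial x_j$, one from each chain. Then $\eta U=2$ on $X$. Replacing $(\alpha,\beta)$ by $(\alpha+1,\beta-1)$ does not change $s$, so the second identity (0.4) holds with

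$$\mathcal D_U=\tfrac12\Big[b\,\eta-(\eta F)\,\mathcal D_F\big|_{\alpha+1,\beta-1}\Big].\tag{0.14}$$

The transverse part of $\eta$ is again removed by Euler's theorem. ∎

***Minimality*** is a local matter. We prove it by comparing coefficients of monomials, in a way similar to the treatment of monomial ideals in [13].

*Proof of Theorem 1(c).* Suppose an operator takes $U^\alpha F^{\beta+1}$ to $B\,U^\alpha F^\beta$, and extend this identity off $X$ by homogeneity. By symmetry it suffices to show that $\beta+1$ and $b_1$ divide $B$.

*Step 1: a local form.* We expand around a point with $u=\tau=w=q=0$ and $\sum x_j=a_1\ne0$, chosen as follows:

| Case | Point | Local form of $g$ |
|---|---|---|
| I. $p\in W$ | $z=y=0$ | $w^2+\tau q\cdot z+\tau^2y^2$ |
| II. $p\notin W,\ \nu\in K$ | $y=0$, $z$ generic | $w^2+\tau q'$, where $q'=q\cdot z+\tau y^2$ |
| III. $p\notin W,\ \nu\notin K$ | $z=0$, $y$ generic | $w^2+\tau q\cdot z+\tau^2$, after rescaling $\tau,q$ |
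| IV. $p\notin W,\ \rho=0,\ r>1$ | $y^2=0$, $\nu\cdot y\neq0$ | $w^2+\tau^2\zeta$, where $\zeta=y^2$ |

In II and IV, $q'$ and $\zeta$ are local coordinates. In each case the admissible points are open in their orbits in $Z$, so by (R2) we may assume $v\ne0$.

Take $uv$ as the new coordinate $u$, absorb the invertible factors of $U$ and $F$ into the operator, and freeze all other variables not present in $g$. We obtain

$$\mathcal D\,u^\alpha(u-g)^{\beta+1}=B\,u^\alpha(u-g)^\beta,\tag{0.15}$$

where $\mathcal D$ has power series coefficients, polynomial in $\alpha,\beta$.

Since $E\geq1$, the polynomial $g$ is not zero. At $\beta=-1$ the left side of (0.15) has no pole on $u=g\ne0$. Hence $\beta+1$ divides $B$.

*Step 2: comparison of coefficients.* The monomials $M_k$ of $u-g$ have linearly independent exponent vectors. Take a multi-index $\lambda\ge0$, put $\beta=|\lambda|=\sum\lambda_k$, and compare the coefficients of $u^\alpha M^\lambda$ in (0.15).

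Each contribution comes from a term of $\mathcal D$ acting on some $u^\alpha M^{\lambda-\delta}$, where $\delta$ is an integer vector with $|\delta|=\sum\delta_k=-1$. Only finitely many terms can occur, because $\mathcal D$ has finite order and the variables can be given positive weights for which every $M_k$ has weight one. The multinomial theorem gives

$$B(\alpha,|\lambda|)=(|\lambda|+1)\sum_\delta H_\delta(\alpha,\lambda)\,\frac{\lambda!}{(\lambda-\delta)!}\prod_i(\ell_i+1)_{j_i}.\tag{0.16}$$

Here the $H_\delta$ are polynomials and $(x)_j=x(x+1)\cdots(x+j-1)$. The number $\ell_i$ is the exponent of the $i$-th variable in $u^\alpha M^\lambda$. The number $j_i$ is the amount by which the term lowers the exponent of that variable, and is zero if it does not lower it.

Both sides are rational in $\lambda$, so (0.16) holds for complex $\lambda$ too. If $\delta_k>0$, the term contains the factor $\lambda_k$. If $\delta_k=-n<0$, the factorials combine with the contributions of the variables of $M_k$ other than $\tau$ as follows:

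| $M_k$ | $u$ | $w_m^2$ or $\tau^2y_m^2$ | $\tau q_mz_m$ | $\tau q'$ or $\tau^2\zeta$ | $\tau^2$ |
|---|---|---|---|---|---|
| Factor | $\dfrac{(\alpha+\lambda_k+1)_n}{(\lambda_k+1)_n}$ | $4^n(\lambda_k+\frac12)_n$ | $(\lambda_k+1)_n$ | $1$ | $\dfrac1{(\lambda_k+1)_n}$ |

In addition there is the factor $(\ell_\tau+1)_{j_\tau}$.

Keep $\alpha$ generic. Set $\lambda_k=-\alpha-1$ for the monomial $u$, and $\lambda_k=-\frac12$ for each $w_m^2$. This kills every term in which one of the corresponding $\delta_k$ is negative. Mark the monomials linear in $\tau$ by a prime and those quadratic in $\tau$ by two primes. For the surviving terms,

$$|\delta'|+|\delta''|\le-1,\qquad j_\tau=\max(0,-|\delta'|-2|\delta''|),$$

while

$$|\lambda'|+|\lambda''|=\langle c\rangle,\qquad \ell_\tau=|\lambda'|+2|\lambda''| .$$

*Step 3: four specializations.*

1. *No monomial contains $\tau$.* This is case I with $\rho=r=0$. No term survives, so $B$ vanishes on $\langle E\rangle=0$. In case III with $\rho=0$ we count $\tau$ as one more $w_m$, and $B$ vanishes on $\langle e+1\rangle=0$.

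2. *Case I with $\rho>0=r$, and case II.* Put $\lambda'_m=-1$ for $m\ge2$. The surviving terms have $\delta_1'\le-1$ and $j_\tau\ge1$. Each contains $\ell_\tau+1=\langle c+2\rangle$. In case I each also contains $\lambda_1'+1=\langle E\rangle$.

3. *Case I with $r>0$, and case IV.* Put all $\lambda'_m=-1$, and $\lambda''_m=-\frac12$ for $m\ge2$. The surviving terms have $|\delta'|\geq 0$, hence $\delta''_1\le-1$ and $j_\tau\ge2$. As $\ell_\tau=2s+e$, each contains $\langle e+1\rangle\langle e+2\rangle$. In case I each also contains $\lambda_1''+\frac12=\langle E\rangle$.

4. *Cases I and III with $\rho,r>0$.* Put $\lambda'_m=-1$ and $\lambda''_m=0$ for $m\ge2$, and impose $\ell_\tau=-1$. The surviving terms have $j_\tau=0$, which forces $|\delta''|\ge1$ and $|\delta'|\le-2$. They also have $\delta'_m\ge0$ and $\delta''_m\le0$ for $m\ge2$. Hence $\delta_1''\ge1$ and $\delta_1'\le-2$. As $\lambda_1''=-\langle c+2\rangle$ and $\lambda_1'=2s+e$, each contains $\langle c+2\rangle\langle e+1\rangle\langle e+2\rangle$.

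In items 2–4 the variables $\alpha$ and $s$ remain independent, and the surviving terms are polynomials in them. The products found therefore divide $B$, with multiplicities. For $p\in W$ and $\rho,r>0$ we combine items 3 and 4, using $E>c+2$. This covers all eight entries in the definition of $b_1$.

For the identity that raises $U$, take $u-g$ instead of $u$ as a coordinate in Step 1. This exchanges the two polynomials and changes the sign of $g$, so the same argument applies. ∎

***The reduction*** carried out at one loop in [2] now extends to two loops. Take real kinematics and read $F$ as $F-i0$. As in [1], the integral (0.3) is defined by continuation from large $\operatorname{Re}\alpha$ and $\operatorname{Re}\beta$.

On a face of $S$ the polynomials keep the form (0.2), with some lines omitted. If two chains become empty, then $U\equiv0$. If only chain 3 becomes empty, then $U=a_1a_2$, and $X$ is covered by the two charts $h_i=a_i\neq0$. In the first of them (0.6) holds with $\sigma=a_1$, $u=a_2$ and $g=P_2^2=w^2$, where $c$ is the Gram rank of $W_2$. The variables $\tau,q,z,y$ are absent. The definition of regularity and the proofs of Theorem 1(a),(b) carry over with $R=\Box$ and $b_1=\langle c\rangle$. The only other change is that $\eta U=1$, which removes the factor $\frac12$ from (0.14).

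**Theorem 2.** *Suppose that the kinematics are regular on $S$ and on all its faces $S'$ with $U\not\equiv0$. This holds for all but finitely many common shifts of the squared masses. Then, for every integer $k$,*

$$\int_Sdx\,Q\,U^\alpha F^\beta=\sum_{S'\subseteq S}\frac1{B_{S'}}\int_{S'}dx'\,Q_{S'}\,U^{\alpha+k}F^{\beta+k}.\tag{0.17}$$

*The $Q_{S'}$ are polynomials in $x',\alpha,\beta$. Each $B_{S'}$ is a product of factors $\alpha+n$, $\beta+n$ and $\alpha+\beta+n/2$ with integer $n$.*

*Proof.* For large real parts of the exponents, the integrands are smooth enough to insert (0.4) and integrate by parts. The term over the whole simplex has one exponent raised by one. The boundary terms have the form (0.3) on smaller faces, with exponents shifted by integers, and they vanish where $U\equiv0$. Repeat until both exponents have been raised by $k$, and treat the boundary terms by induction on the dimension. Excess powers are absorbed into $Q_{S'}$. The result extends to all $\alpha,\beta$ by analytic continuation. ∎

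For $d=4-2\varepsilon$, the quantities $\alpha$, $\beta$ and $\alpha+\beta$ differ from integers by $3\varepsilon$, $-2\varepsilon$ and $\varepsilon$. So no $B_{S'}$ vanishes identically, and the additional analytic regularization contemplated in [1] is not needed. For large $k$ all poles in $\varepsilon$ come from the $B_{S'}$, and the Laurent coefficients have integrands with any prescribed number of continuous derivatives.

***An example*** of Lemma 2 is the equal-mass sunset. On $X$ one has $F=m^2U+p^2\Pi$ with $\Pi=x_1x_2x_3$. The fields

$$\xi_1=\sum(1-3x_i)\partial_i,\qquad \xi_2=\sum x_i(x_i-1+2U)\partial_i$$

are tangent to $X$ and act by

$$\xi_1U=2-6U,\quad \xi_1\Pi=U-9\Pi,\quad \xi_2U=4U^2-U-3\Pi,\quad \xi_2\Pi=(6U-2)\Pi .$$

With $\chi=-m^2/p^2$, put

$$\tilde\xi=(1-3\chi)(3\Pi\,\xi_1+2\xi_2)-\chi(7-9\chi)\,U\xi_1,$$
$$\tilde\kappa=(1-3\chi)(8U-18\Pi-2)-\chi(7-9\chi)(2-6U),$$
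$$\gamma=(1-3\chi)(7U-9\Pi-2-9\chi U)+\chi(7-9\chi)(3U+2).$$

Substitution gives $\tilde\xi U=\tilde\kappa U$ and $\tilde\xi(F/U)=\Delta+\gamma F/U$. Therefore

$$T_{\alpha,\beta}=\frac{\tilde\xi-s\tilde\kappa-(\beta+1)\gamma}{\Delta},\qquad \Delta=2m^2(1-\chi)(1-9\chi).\tag{0.18}$$

The denominator vanishes at the threshold $-p^2=9m^2$ and at the pseudo-threshold $-p^2=m^2$.

If rational numerators are acceptable, even (0.8) need not be solved. Let $G_n$ be the explicit polynomials listed in the proof of Lemma 2, and $\xi^{(n)}$ their vector fields. As in the method of non-stationary phase, one may take

$$\xi=\frac{\sum_n\overline{G_n}\,\xi^{(n)}}{\sum_n|G_n|^2}.\tag{0.19}$$

This field satisfies (0.8) with coefficients smooth near $S$, provided the $G_n$ have no common zero in the real simplex. Under this weaker condition on each face, the same proofs give (0.17) with smooth rational $Q_{S'}$. Landau solutions lying outside the integration region then produce no vanishing denominators.

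***A conclusion*** is that the identities required by the scenario of [1] have a simple and uniform structure at two loops:

- Their order does not grow with the number of legs. It is at most four unless some subloop has a degenerate Gram matrix.
- Apart from $\alpha+1$ and $\beta+1$, the minimal denominators depend on the exponents only through $\alpha+\beta$, that is, through the dimension. They can be read off from the ranks of a few matrices of momenta.
- The non-commutative problem reduces to the linear equations (0.8) for one vector field.
- No assumption on the external momenta is needed. Light-like legs, vanishing Gram determinants and non-planar graphs are all included.

***The main remaining difficulty*** is practical. We have not implemented the reduction or bounded the degree of the polynomial solution of (0.8), and we make no claim about speed relative to other numerical methods [5]. The cancellations near true thresholds noted in [2] must be expected here as well. Special mass patterns, in particular infrared divergent ones, may violate regularity and are then not covered. At three loops the quadratic form in the loop momenta can lose two units of rank on $X$, so new normal forms will be needed in addition to (0.6).
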